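\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\begin{document}

\title{Catalytic Electron Transfer at Zero Temperature without Fine Tuning:\\ Exact Criterion and Optimal Speed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Donor, an Acceptor and a Catalyst are described by the damped discrete nonlinear Schr\"odinger equation of Aubry and Kopidakis. Their simulations showed that a precisely tuned Catalyst can carry an electron across a Marcus barrier at zero temperature. We solve this model in the limit of small transfer integrals $\lambda$ and friction $\gamma\gg1/\lambda$.

After an explicit delay, the electronic densities follow a piecewise linear law, uniformly in time. This gives a necessary and sufficient condition for complete transfer, apart from specified borderline cases. The condition holds on an open set of Catalysts which does not shrink with $\lambda$. The Catalyst need not be tuned, and it may even be soft.

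At the best friction, the transfer time is asymptotic to an explicit multiple of $\lambda^{-1}\sqrt{\ln(1/\lambda)}$. No fixed Catalyst achieves a smaller order. The tuned Catalyst needs a time at least of order $\lambda^{-3/2}$, whatever the friction.
\end{abstract}

\section{Introduction}

In the normal regime of the Marcus theory \cite{Mar}, electron transfer (ET) has to be thermally activated, and it stops at zero temperature. Aubry and Kopidakis \cite{AK} proposed a way round this obstacle. They eliminated a classical phonon bath and obtained a nonlinear Schr\"odinger equation with friction. They then added a third site, the Catalyst, tuned to the Donor by the two equalities of Targeted Transfer \cite{AKMT}. The charge oscillates between Donor and Catalyst, and the moving Donor level meets the Acceptor level. In their simulations the electron then falls on the Acceptor.

The idea was developed for the photosynthetic reaction center in refs.~\cite{AK05,A07}, again with a tuned Catalyst and by simulation. Efficient parameters for undamped trimers have been sought by machine learning \cite{BT}. On the mathematical side, the stability of stationary states is known for two sites coupled to a vibrational field \cite{GR}. To our knowledge there is no proof that the catalytic effect occurs, no criterion for it, and no law for its speed.

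We obtain all three for the equation simulated in ref.~\cite{AK}. The model, and the idea of using the Catalyst to raise the Donor level, come from that paper. The difference is that friction here locks the phases, as in an overdamped Josephson junction \cite{McC}, so that the level drifts instead of oscillating. Tuning is then unnecessary, and it is in fact slower by a power of the coupling.

Theorem~\ref{th1} gives the kinetics and the criterion, and Theorem~\ref{th2} gives the speed. The main difficulty is to show that the electron always leaves the unstable stationary states which lie on its way. All results are analytical.

\section{An Ohmic Model for ET in a Trimer}

The sites are $\alpha=D,C,A$. Their amplitudes are $\psi_\alpha=r_\alpha e^{i\theta_\alpha}$, their densities $I_\alpha=r_\alpha^2$, and their levels $E_\alpha=\mu_\alpha+\chi_\alpha I_\alpha$. With $\hbar=1$, the zero temperature equation of ref.~\cite{AK} with equal Ohmic frictions is
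\begin{equation}
i\dot\psi_\alpha=(E_\alpha+\gamma\dot I_\alpha)\psi_\alpha-\lambda\sum_{\beta\ne\alpha}l_{\alpha\beta}\psi_\beta .
\label{eq}
\end{equation}
Initially $\psi_D=1$ and $\psi_C=\psi_A=0$. The $l_{\alpha\beta}=l_{\beta\alpha}$ are fixed nonzero real numbers. By changing the signs of $\psi_C$ and $\psi_A$ we may take $l_{DC},l_{DA}>0$, while $l_{AC}$ has either sign. In polar form,
\begin{align}
\dot I_\alpha&=2\lambda\sum_{\beta\neq\alpha} l_{\alpha\beta}r_\alpha r_\beta\sin(\theta_\alpha-\theta_\beta),\label{cur}\\
\dot\theta_\alpha&=-E_\alpha-\gamma\dot I_\alpha+\lambda\sum_{\beta\neq\alpha} l_{\alpha\beta}\frac{r_\beta}{r_\alpha}\cos(\theta_\alpha-\theta_\beta).\label{pha}
\end{align}
Since $\dot I_\alpha$ is a polynomial in $\psi$ and $\bar\psi$, eq.~(\ref{eq}) defines a smooth flow on the unit sphere.

We write $x=I_C$, $y=I_A$, $z=I_D=1-x-y$, and measure the levels from the initial Donor level $\mu_D+\chi_D$:
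\begin{equation}
E_D=d(x+y),\qquad E_C=-\Delta+cx,\qquad E_A=B-ay .
\end{equation}
Donor and Acceptor are soft, which means $d=-\chi_D>0$ and $a=-\chi_A>0$. They are separated by a barrier, which means $B=\mu_A-\mu_D-\chi_D>0$. The Catalyst is specified by $\Delta=\mu_D+\chi_D-\mu_C$ and $c=\chi_C$. The tuned Catalyst of ref.~\cite{AK} is $\Delta=0$, $c=d$. We set
\[
g=\gamma\lambda,\qquad L=\ln(1/\lambda).
\]
Below, $K$ and $\kappa$ denote large and small positive constants, independent of $\lambda$ and $\gamma$, which may change from line to line.

The energy is $H=H_0-\lambda\sum_{\alpha\ne\beta}l_{\alpha\beta}\bar\psi_\alpha\psi_\beta$, where
\begin{equation}
H_0=-\Delta x+By+\tfrac12\left(cx^2-d(x+y)^2-ay^2\right).
\label{H0}
\end{equation}
It vanishes initially, and eq.~(\ref{eq}) gives $\dot H=-\gamma|\dot I|^2$. The dissipated energy is therefore
\begin{equation}
Q(t)=\gamma\int_0^t|\dot I|^2\,dt=-H_0+O(\lambda\sqrt{x+y})\le K .
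\label{Q}
\end{equation}

In particular $H_0$ can never increase by more than $K\lambda$. This gives a \emph{trapping property}. Take any neighborhood of a strict local minimum of $H_0$ on the triangle of densities. For small $\lambda$, a trajectory which comes close enough to the minimum stays in that neighborhood forever. Thus the electron remains on the Donor, for every $\gamma$, if there is no Catalyst or if $\Delta<0$.

\section{Principle of Catalytic ET without Tuning}

Let $\Delta>0$. We shall show that in the slow time $s=t/\gamma$ the occupied sites obey
\begin{equation}
I_\alpha'=\bar E-E_\alpha ,
\label{law}
\end{equation}
where $\bar E$ is the arithmetic mean of the levels of the occupied sites. Put
\[
p=E_D-E_C,\qquad q=\tfrac13(E_D+E_C-2E_A),\qquad R=a-B-\Delta .
\]
We define a path $I^*(s)$, starting from the Donor, in three stages. It stops if it reaches the vertex $C$ or $A$.

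\emph{Stage 1: the Catalyst fills.} Here $y=0$ and
\[
2x'=p=\Delta-(c-d)x,\qquad 3q=(c+d)x-2B-\Delta .
\]
The density $x$ increases towards $\bar x$, where $\bar x=\Delta/(c-d)$ if $c>d+\Delta$ and $\bar x=1$ otherwise. If $(c+d)\bar x<2B+\Delta$, then $q$ stays negative and the path ends at $\bar x$. If $(c+d)\bar x>2B+\Delta$, we say that the Acceptor \emph{opens}. Then $c+d>0$, and $q$ vanishes at a finite time $s_1$, at which $p>0$ and
\[
x=x_1=\frac{2B+\Delta}{c+d}.
\]
Opening implies $B<d$, because $B=(E_D+E_C)/2<E_D<d$ at $s_1$.

\emph{Stage 2: the three sites are occupied.} Now $y'=q$, $x'=(p-q)/2$ and $z'=-(p+q)/2$, so that
\begin{equation}
p'=\frac{d-c}{2}\,p+\frac{c+d}{2}\,q,\qquad
q'=\frac{c+d}{6}\,p+\frac{4a+d-c}{6}\,q .
\label{pq}
\end{equation}
The off-diagonal coefficients are positive, so $p,q>0$ for $s>s_1$. The largest eigenvalue is positive. Indeed, for $c<d$ the first diagonal coefficient is positive, and for $c\ge d$ the determinant $-(a(c-d)+cd)/3$ is negative. Hence $x$ or $z$ vanishes at a finite time $s_2$. Let $x_2=x(s_2)<1$.

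\emph{Stage 3: two sites remain.} If $x_2=0$, the path follows $2y'=E_D-E_A$ on the edge $DA$. Otherwise it follows the edge $CA$ with
\begin{equation}
2y'=E_C-E_A=R+(c-a)x .
\label{st3}
\end{equation}

We exclude some borderline cases. A Catalyst with $\Delta>0$ is called \emph{regular} if $\Delta\ne B$ and $(c+d)\bar x\ne2B+\Delta$ and if, when the Acceptor opens,
\begin{equation}
l_{DA}^2(1-x_1)\ne l_{AC}^2x_1,\qquad R\ne0,\qquad R+(c-a)x_2\ne0 .
\label{reg}
\end{equation}
The first of these conditions prevents the two tunneling amplitudes towards the Acceptor from cancelling at the moment when it opens.

\begin{theorem}\label{th1}
Fix a regular Catalyst. Let $\lambda\to0$ and $g\to\infty$, with $g\le\lambda^{-1/4}$. There is a delay $t_0$ satisfying
\begin{equation}
\frac{t_0}{\gamma}=(1+o(1))\,\frac{\Delta L}{2l_{DC}^2g^2}+o(1)
\label{delay}
\end{equation}
such that
\[
\sup_{t\ge0}\left|I(t)-I^*\!\left(\frac{\max(t-t_0,0)}{\gamma}\right)\right|\longrightarrow0 .
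\]
The path $I^*$ ends with the whole electron on the Acceptor if and only if
\begin{equation}
(c+d)\bar x>2B+\Delta,\qquad R>0,\qquad R+(c-a)x_2>0 .
\label{crit}
\end{equation}
\end{theorem}

The convergence holds for all times, so the transfer is irreversible and the Catalyst is left empty. The proof occupies the next two sections. We first draw two consequences.

Suppose that $c\ge B+\Delta$, that is $\mu_C+\chi_C\ge\mu_A$. Since
$R+(c-a)x=(1-x)R+x(c-B-\Delta)$, the last condition in (\ref{crit}) follows from the second. The first condition is equivalent to $c<d+d\Delta/B$ when $c>d+\Delta$, and to $B<d$ otherwise. Complete ET then occurs exactly when
\begin{equation}
B<d,\qquad 0<\Delta<a-B,\qquad c<d+\frac{d\Delta}{B}.
\label{wedge}
\end{equation}
The example of ref.~\cite{AK} has $d=1$, $a=3/4$, $B=1/2$ and $|l_{\alpha\beta}|=1$. In the original variables, it is catalyzed by every site with
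\[
0.75<\mu_C<1,\qquad 1.5-\mu_C\le\chi_C<3-2\mu_C .
\]
All these Catalysts are regular, because $x_1>1/2$ and $\Delta<B$. The tuned Catalyst $\mu_C=\chi_C=1$ is a corner of this region.

The second consequence is that the Catalyst does not have to be hard. Take $a=d=1$ and $c=0$. With $\sigma=s-s_1$, the solution of (\ref{pq}) is
\[
p=\tfrac12(B+\Delta)(e^{\sigma}+3e^{\sigma/3}),\qquad q=\tfrac12(B+\Delta)(e^{\sigma}-e^{\sigma/3}).
\]
Since $p>q$, stage 2 ends at $z=0$, where $p=1+\Delta$. The difference $E_C-E_A=(3q-p)/2$ is positive exactly when $e^{2\sigma/3}>3$. So (\ref{crit}) reduces to
\begin{equation}
3\sqrt3\,(B+\Delta)<1+\Delta .
\end{equation}
All the conditions are strict, so they persist for small $c<0$. In this trimer of soft sites, the transfers $D\to A$ and $C\to A$ are each blocked by a barrier. The simultaneous motion of the three densities nevertheless brings the electron to the Acceptor.

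\section{ET from the Donor to the Catalyst}

\subsection{The delay}

Let $\Delta>0$, $u=\psi_Ce^{-i\theta_D}$ and $v=\psi_Ae^{-i\theta_D}$. Then
\[
i\dot u=\omega_Cu-\lambda l_{DC}r_D-\lambda l_{AC}v,\qquad
i\dot v=\omega_Av-\lambda l_{DA}r_D-\lambda l_{AC}u,
\]
with the real frequencies
\[
\omega_C=E_C-E_D+\gamma(2\dot x+\dot y)+\omega_0,\qquad
\omega_A=E_A-E_D+\gamma(\dot x+2\dot y)+\omega_0,
\]
where $\omega_0=\lambda\re(l_{DC}u+l_{DA}v)/r_D$. For real $u,v$ the currents vanish. The implicit function theorem therefore gives a real stationary state, independent of $\gamma$:
\[
u_s=-\lambda l_{DC}/\Delta+O(\lambda^2),\qquad v_s=\lambda l_{DA}/B+O(\lambda^2).
\]

Put $U=u-u_s$, $V=v-v_s$, $W^2=|U|^2+|V|^2$ and $w=W+\lambda$. For small $W$,
\[
\dot x=2\lambda l_{DC}\im U+O(\lambda wW),\qquad \dot y=2\lambda l_{DA}\im V+O(\lambda wW).
\]
Subtracting the stationary equation gives
\[
i\dot U=\omega_CU+(\omega_C-\omega_C^s)u_s-\lambda l_{DC}(r_D-r_D^s)-\lambda l_{AC}V,
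\]
and similarly for $V$. The first term does not change $|U|$. Up to errors $O((1+g)\lambda wW^2)$, we obtain
\begin{align}
\frac{d|U|^2}{dt}&=\frac{4g\lambda l_{DC}}{\Delta}(2l_{DC}\im U+l_{DA}\im V)\im U-2\lambda l_{AC}\im(\bar UV),\label{U}\\
\frac{d|V|^2}{dt}&=-\frac{4g\lambda l_{DA}}{B}(l_{DC}\im U+2l_{DA}\im V)\im V+2\lambda l_{AC}\im(\bar UV).\label{V}
\end{align}
These equations hold for all $g\ge0$.

Now take the limit of Theorem~\ref{th1}, and \emph{define} $t_0$ as the first time at which $W=g^{-2}$. Before $t_0$ we have $gw\to0$ and
\[
\dot U=i\Delta U+O(gwW),\qquad \dot V=-iBV+O(gwW).
\]
The monomials $U^2,V^2,UV,\bar UV$ have the frequencies $2\Delta,-2B,\Delta-B,-\Delta-B$, none of which is zero. Each monomial is thus a constant times its own time derivative, up to $O(gwW^2)$. Moving these derivatives to the left of (\ref{U}) and (\ref{V}) gives real quadratic forms $P_C=|U|^2+O(g\lambda W^2)$ and $P_A=|V|^2+O(g\lambda W^2)$ with
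\[
\dot P_C=\nu_C|U|^2+o(g\lambda)W^2,\qquad \dot P_A=-\nu_A|V|^2+o(g\lambda)W^2 ,
\]
where $\nu_C=4g\lambda l_{DC}^2/\Delta$ and $\nu_A=4g\lambda l_{DA}^2/B$.

The sum $P_C+P_A$ is initially of order $\lambda^2$, and its logarithmic derivative is at most $(1+o(1))\nu_C$. For the opposite bound, choose a constant $m>0$ so small that $\Pi=P_C-mP_A\ge\kappa\lambda^2$ initially. Then
\[
\dot\Pi\ge(1-o(1))\left(\nu_C|U|^2+m\nu_A|V|^2\right)\ge(1-o(1))\,\nu_C\Pi .
\]
The two bounds give $\nu_Ct_0=(1+o(1))(2L-4\ln g)$. Since $g^{-2}\ln g\to0$, this is (\ref{delay}).

The same inequality gives $\int_0^{t_0}g\lambda W^2dt\le K\Pi(t_0)\le Kg^{-4}$. The equation for $P_A$ then gives $|V(t_0)|^2=o(g^{-4})$. As $\lambda=o(g^{-2})$, eq.~(\ref{Q}) yields
\begin{equation}
Q(t_0)=(\Delta+o(1))\,g^{-4}.
\label{Q0}
\end{equation}

\subsection{Departure from the Donor}

Fix a small $\epsilon$, and consider times $t\ge t_0$ before $x+y$ reaches $\epsilon$. Eqs.~(\ref{H0}) and (\ref{Q}) give $Q\le2\Delta x+K\lambda^2$. By (\ref{Q0}), $Q\gg\lambda^2$. Hence $Q\le3\Delta x$ and $\lambda/r_C\to0$.

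For $\varphi=\theta_C-\theta_D$, eqs.~(\ref{cur}) and (\ref{pha}) now give
\[
|\dot\varphi-\Delta|\le\frac\Delta4+2\gamma|\dot I|\le\frac{3\Delta}8+K\gamma^2|\dot I|^2,
\qquad
\sin^2\varphi\le\frac{K\dot x^2}{\lambda^2x}+K\epsilon .
\]
Using $\dot Q=\gamma|\dot I|^2$, we find
\[
\frac{d}{dt}\frac{\sin2\varphi}{2}\ge\Delta-2\Delta\sin^2\varphi-|\dot\varphi-\Delta|
\ge\frac\Delta2-K\left(\frac1{g\lambda Q}+\gamma\right)\dot Q .
\]
We integrate, using (\ref{Q0}) and $Q\le3\Delta\epsilon$. It follows that $x+y$ reaches $\epsilon$ at a time $t$ with
\begin{equation}
\frac{t-t_0}{\gamma}\le K\left(\frac1\gamma+\frac{\ln g}{g^2}+\epsilon\right)=K\epsilon+o(1),
\label{dep}
\end{equation}
where $K$ is independent of $\epsilon$.

\section{Phase Locking and Capture by the Acceptor}

From now on $s=(t-t_0)/\gamma$. Eq.~(\ref{Q}) says that $\int|dI/ds|^2ds\le K$. Every sequence $(\lambda,\gamma)$ as in Theorem~\ref{th1} therefore has a subsequence along which $I$ converges, uniformly on bounded intervals of $s\geq0$, to an absolutely continuous \emph{limit path}. This path starts at the Donor, and $H_0$ does not increase along it. We must show that it is $I^*$.

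\subsection{Locking of the occupied sites}

Suppose that two sites, labelled 1 and 2, are occupied at some point of the limit path. Put $\varphi_1=\theta_1-\theta_2$. We claim that, for the densities at this point, $\dot I=0$ is possible only for finitely many values of $\varphi_1$ modulo $2\pi$.

If site 3 is empty, (\ref{cur}) requires $\sin\varphi_1=0$. Otherwise put $\varphi_2=\theta_2-\theta_3$ and $\varphi_3=\theta_3-\theta_1$, and let $w_1,w_2,w_3\ne0$ be the corresponding products $l_{\alpha\beta}r_\alpha r_\beta$. Then $\dot I=0$ means that the three currents $w_j\sin\varphi_j$ are equal. If they vanish, $\sin\varphi_1=0$. If they do not, the relation $\varphi_1+\varphi_2+\varphi_3=0$ gives
\[
e^{i\varphi_3}/w_2+e^{-i\varphi_2}/w_3=-1/w_1 .
\]
The modulus of this identity fixes $\cos\varphi_1$, which proves the claim.

By compactness, there is an arc of values of $\varphi_1$ on which $|\dot I|\ge\kappa\lambda$ for all nearby densities. Let $b$ be a smooth periodic function of mean 1 supported in this arc. On the arc, (\ref{pha}) gives $|\dot\varphi_1|\le K+2\gamma|\dot I|\le K\gamma|\dot I|$. Hence $|b(\varphi_1)\dot\varphi_1|\le K\dot Q/\lambda$. Since $1-b$ has a bounded primitive, the change of $\varphi_1$ over a short interval of $s$ is
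\[
\int\dot\varphi_1\,dt=\int b(\varphi_1)\dot\varphi_1\,dt+O(1)=O(1/\lambda)=o(\gamma).
\]
In words, each turn of the phase costs an energy of order $\lambda$, so there can be only $O(1/\lambda)$ turns.

Integrating (\ref{pha}) and dividing by $\gamma$, we obtain $(I_1-I_2)'=E_2-E_1$ in the limit. The derivative of a density vanishes almost everywhere on the set where that density is zero. So every limit path satisfies (\ref{law}) for almost every $s$.

\subsection{Capture at the first resonance}

Eq.~(\ref{law}) would also allow the Acceptor to stay empty after $s_1$. We exclude this. Suppose that a limit path follows the equations of stage 1, with $y=0$, on a small interval around $s_1$. On that interval $r_A\to0$ uniformly, while $r_C$ and $r_D$ stay bounded below.

\paragraph{The force on the Acceptor.}
Let $\varphi=\theta_D-\theta_C$ and $\xi=x-z$. Eqs.~(\ref{cur}) and (\ref{pha}) give
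\begin{equation}
\dot\varphi=-p+\gamma\dot\xi+O(\lambda)=-4gl_{DC}r_Cr_D\,(\sin\varphi+o(1)).
\label{phi}
\end{equation}
Outside any fixed neighborhood of $\pi\mathbb Z$, the phase moves towards the nearest even multiple of $\pi$ at a speed at least $\kappa g$. The interval thus splits into at most three consecutive periods. These are a \emph{rest} near $\varphi=\pm\pi$, a \emph{flip} of duration $O(1/g)$ in $t$, and a rest near $\varphi=0$. We make no assumption about the time of the flip.

In the frame of the mean phase $\Theta=(\theta_D+\theta_C)/2$, the Acceptor is driven by $\lambda F$, where
\[
F=(l_{DA}r_D+l_{AC}r_C)\cos\frac\varphi2+i(l_{DA}r_D-l_{AC}r_C)\sin\frac\varphi2 .
\]
By (\ref{reg}), both coefficients stay away from zero. Take the interval and the neighborhoods small enough. Then $\kappa\le|F|\le K$, and $h=\arg F$ has the following properties.
\begin{itemize}
\item During a rest, $h$ is within $\pi/24$ of a constant $h_0$.
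\item The values of $h_0$ for the two rests differ by $\pi/2$.
\item At all times, $h$ is within $\pi/3$ of a fixed angle $h_m$.
\end{itemize}

\paragraph{Rescaling.}
Choose $t_1$ with $\xi(t_1)=2x_1-1$, and set
\[
\psi_Ae^{-i\Theta}=\sqrt\lambda\,Z,\qquad Z=\rho e^{i\vartheta},\qquad t=t_1+\gamma\sqrt\lambda\,\tau .
\]
In this subsection a prime denotes $d/d\tau$. Since $\dot\Theta=-(E_D+E_C)/2+\gamma\dot y/2+O(\lambda)$, eq.~(\ref{eq}) becomes
\begin{equation}
Z'=ig\left[\left(\delta-3g\im(Z\bar F)\right)Z+F\right],\qquad \delta=\frac{3q/2+O(\lambda)}{\sqrt\lambda},
\label{Z}
\end{equation}
with $\delta$ real. In polar form,
\begin{equation}
\rho'=g|F|\sin(\vartheta-h),\qquad
\frac{\vartheta'}g+\frac32(\rho^2)'=\delta+\frac{|F|}{\rho}\cos(\vartheta-h).
\label{pol}
\end{equation}
These equations hold for $|\tau|\le\tau_*=\kappa/\sqrt\lambda$, and our supposition gives $\rho=o(\tau_*)$ there. The flip lasts $O(\sqrt\lambda/g^2)$ in $\tau$.

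We have $3q/2=(c+d)(\xi-\xi(t_1))/4+O(y)$. Integrating the first equality of (\ref{phi}), where $\varphi$ is bounded, gives
\[
\delta=\frac{c+d}4\int_0^\tau(p+O(\lambda))\,d\tau+o(1)(1+\rho).
\]
As $p\ge\kappa$, there is a constant $k>0$ such that
\begin{equation}
|\delta|\le K(1+|\tau|+\rho),\qquad
\delta\,\mathrm{sgn}\,\tau\ge k|\tau|\quad\text{if }|\tau|\ge1,\ \rho\le|\tau| .
\label{del}
\end{equation}
Eq.~(\ref{Z}) and all the properties just listed are preserved by the \emph{reflection}
\[
Z(\tau)\to-Z(-\tau),\qquad \delta(\tau)\to-\delta(-\tau),\qquad F(\tau)\to F(-\tau).
\]
Fix $\epsilon\in(0,1)$ with $100\epsilon^2\le k$, and then $M\ge1$ with $|F|\le\epsilon kM^2/4$.

\paragraph{Step 1: bounds on the amplitude.}
Consider an interval on which $\rho\ge\epsilon(1+|\tau|)/4$. At $\vartheta=h_m\pm\pi/2$ we have $\pm\sin(\vartheta-h)\ge1/2$. For large $g$, the term $\frac32(\rho^2)'=3g|F|\rho\sin(\vartheta-h)$ then dominates the right side of (\ref{pol}). So $\vartheta$ cannot cross $h_m+\pi/2$ upwards or $h_m-\pi/2$ downwards, modulo $2\pi$. It changes by at most $2\pi$, and
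\begin{equation}
\frac32\left[\rho^2\right]=\int\left(\delta+\frac{|F|}\rho\cos(\vartheta-h)\right)d\tau+O(1/g),
\label{int}
\end{equation}
where $[\,\cdot\,]$ is the increment over the interval.

At $\tau=-\tau_*$ we have $\rho<\epsilon|\tau|/2$. Suppose that $\rho$ first reaches $\epsilon|\tau|$ at a time $\tau_b\le-M$. Let $\tau_a$ be the last earlier time with $\rho=\epsilon|\tau|/2$. On $[\tau_a,\tau_b]$ the integrand of (\ref{int}) is at most $-k|\tau|/2$. Hence
\[
\tfrac98\epsilon^2\tau_b^2-\tfrac38\epsilon^2(\tau_a^2-\tau_b^2)\le-\tfrac k4(\tau_a^2-\tau_b^2)+O(1/g),
\]
which is impossible for large $g$. Using also the reflection, we conclude that
\begin{equation}
\rho<\epsilon|\tau|\qquad\text{for }M\le|\tau|\le\tau_* .
\label{cone}
\end{equation}
Inside $[-M,M]$, eq.~(\ref{int}) gives $[\rho^2]\le K\int(1+\rho^2)d\tau+1$ on intervals where $\rho\ge\epsilon(1+M)$. By Gronwall's inequality, $\rho$ and $\delta$ are bounded on $|\tau|\le6M$, uniformly along the sequence. The rest of the argument takes place in this window.

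\paragraph{Step 2: an invariant half plane.}
During a rest, let $S$ be the closed half plane $-\pi/4\le\vartheta-h_0\le3\pi/4$. We prove three facts for large $g$.
\begin{itemize}
\item[(i)] A trajectory in $S$ remains in $S$ during that rest.
\item[(ii)] On any interval spent in $S$,
\[
\tfrac32[\rho^2]\ge\int\left(\delta+\kappa\min(1/\rho,\sqrt g)\right)d\tau-K/g .
\]
\item[(iii)] After a unit time in $S$, we have $\rho\ge\rho_0$ and $|\vartheta-h_0|\le\pi/8$, where $\rho_0>0$ is a constant.
\end{itemize}

Rotate so that $h_0=0$, and write $Z=X+iY$ and $F=F_1+iF_2$. Then $F_1\pm F_2\ge\kappa$. On the boundary $X+Y=0$, eq.~(\ref{Z}) gives
\[
\frac{(X+Y)'}g=2\delta X+6g(F_1+F_2)X^2+F_1-F_2\ge F_1-F_2-\frac{\delta^2}{6g(F_1+F_2)}>0 .
\]
This proves (i). It also shows that $Z\ne0$ after the initial instant.

For (ii), let $f(\vartheta)\in[0,1]$ be continuous, equal to 1 for $\vartheta\le\pi/6$ and to 0 for $\vartheta\ge\pi/3$. Define
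\[
\Psi=\frac32\rho^2+\frac1g\int_0^\vartheta f+\frac{\min(\rho,g^{-1/2})}{6\sqrt g}=\frac32\rho^2+O(1/g).
\]
By (\ref{pol}), almost everywhere,
\begin{align*}
\Psi'={}&f\left(\delta+\frac{|F|}\rho\cos(\vartheta-h)\right)+3(1-f)g|F|\rho\sin(\vartheta-h)\\
&+\frac{\sqrt g\,|F|}6\sin(\vartheta-h)\,\mathbf 1_{\rho<g^{-1/2}} .
\end{align*}
In $S$, the cosine exceeds $1/3$ where $f>0$, and the sine exceeds $1/3$ where $f<1$. Treating $\rho\ge g^{-1/2}$ and $\rho<g^{-1/2}$ separately, we get in both cases
\[
\Psi'\ge f\left(\delta+\frac{|F|}{6\rho}\right)+(1-f)\frac{\sqrt g\,|F|}{18}.
\]
Since $\delta$ is bounded, (ii) follows.

For (iii), choose $\rho_0<1/4$ so small that the integrand in (ii) is at least 1 when $\rho\le2\rho_0$. Then $\rho$ reaches $2\rho_0$ within a time $1/2$, and it cannot fall back to $\rho_0$ afterwards. Once $\rho\ge\rho_0$, eq.~(\ref{pol}) drives $\vartheta$ towards 0 at a speed at least $\kappa g^2$ wherever $|\vartheta|\ge\pi/8$ in $S$. This proves (iii).

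\paragraph{Step 3: the contradiction.}
One of the intervals $[-6M,-4M]$ and $[-3M,-M]$ avoids the flip. Let $J$ be its first half, which has length $M$. Suppose that $Z\in-S$ throughout $J$. The reflected form of (ii), together with (\ref{del}) and (\ref{cone}), gives
\[
54\epsilon^2M^2\ge\int_J(-\delta)\,d\tau-K/g\ge2kM^2-K/g ,
\]
which is false. So $Z\in S$ at some time $\tau_-\le-2M$ which is followed by a unit time of rest. By reflection, $Z\in-S$ at some time $\tau_+\ge2M$ which is preceded by a unit time of rest.

If there is no flip between $\tau_-$ and $\tau_+$, then (i) and (iii) contradict $Z(\tau_+)\in-S$.

Otherwise let $h_-$ and $h_+$ be the values of $h_0$ before and after the flip. By (i), (iii) and their reflections, $\rho\ge\rho_0$ at both ends of the flip. Moreover $\vartheta$ is within $\pi/8$ of $h_-$ at the start, and within $\pi/8$ of $h_++\pi$ at the end. As $|h_+-h_-|=\pi/2$, these directions differ by at least $\pi/4$. But $|Z'|\le Kg^2$, so $Z$ moves only by $O(\sqrt\lambda)$ during the flip. This is again a contradiction, and the supposition is false.

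\subsection{End of the proof of Theorem~\ref{th1}}

Primes again denote $d/ds$. Near the Donor vertex $E_A$ is the highest level, so (\ref{law}) keeps $y=0$. By (\ref{dep}), $x$ is positive at arbitrarily small times, and $2x'=p>0$ whenever $x>0$. The limit path therefore starts as $I^*$ does. The Acceptor stays empty as long as $q<0$, since $y>0$ would give $y'=q<0$.

If the Acceptor does not open, the path ends at $\bar x$. This is a strict minimum of $H_0$ along the edge $DC$, and there $E_A>(E_D+E_C)/2\ge E_C$. So it is a strict local minimum on the triangle.

Suppose that the Acceptor opens. Near $s_1$ we have $q'=(c+d)p/6+O(|q|)$, whether $y$ is zero or not. Hence $q>0$ just after $s_1$, and $y$ is nondecreasing there. By the previous subsection $y$ does not remain zero. It is thus positive just after $s_1$, and the path follows stage 2 until $s_2$. There are then two cases.

\emph{Case $x_2=0$.} Put
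\[
m=\tfrac12(E_D+E_A)-E_C=\Delta+\tfrac12B+\tfrac12(d-a)y+(\tfrac12d-c)x .
\]
When all three sites are occupied, $x'=2m/3$. So $m\le0$ at $s_2$, which forces $a>d$. Also $E_D-E_A=(3q+p)/2>0$. Hence $E_C>E_A$ at $s_2$, and $R>0$.

If $z(s_2)=0$, the path is already at $A$. Otherwise $y'\ge\kappa$ near $s_2$, whether $x$ is zero or not. Then $m'\le-\kappa+K|m|$, so $m<0$ just after $s_2$ and the Catalyst stays empty. Afterwards $m$ decreases and $2y'=E_D-E_A$ increases, until the path reaches $A$. This vertex is a strict local minimum, because $R>0$ and $B<d$. Condition (\ref{crit}) holds in this case.

\emph{Case $x_2>0$.} Now $z(s_2)=0$. The solution of (\ref{st3}) is monotone, and it ends at a strict minimum of $H_0$ along the edge $CA$. The Donor stays empty as long as
\begin{equation}
\tfrac12(E_C+E_A)<d=E_D .
\label{closed}
\end{equation}
This holds at $s_2$, because $z'<0$ at the end of stage 2. It also holds at the end point. Indeed, there $E_A\le E_C=-\Delta$ if this point is $A$, $E_C\le E_A=B$ if it is $C$, and $E_C=E_A<B$ otherwise, while $B<d$.

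Inequality (\ref{closed}) is affine in $x$, so it holds throughout stage 3. The same comparisons show that the end point is a strict local minimum on the triangle. It is the vertex $A$ exactly when $R+(c-a)x$ is positive at both $x=x_2$ and $x=0$. This is (\ref{crit}).

Every limit path is therefore $I^*$, and it ends at a strict local minimum of $H_0$. The trapping property extends the convergence from bounded intervals of $s$ to all later times. For $t\le t_0$ we have $x+y=O(g^{-4})$. This completes the proof.

\section{Speed of Catalytic ET}

Assume that the reaction releases energy, so that $H_0<0$ at the vertex $A$. Fix $\eta<1$ so close to 1 that $H_0<0$ whenever $y\ge\eta$. Let $T(\lambda,\gamma)$ be the first time at which $y=\eta$, with $T=\infty$ if there is none. Constants may now depend on $\eta$.

\begin{theorem}\label{th2}
The following hold as $\lambda\to0$.
\begin{itemize}
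\item[(a)] For every fixed Catalyst $(\Delta,c)\in\mathbb R^2$ and all $\gamma\ge0$, we have $T\ge\kappa\sqrt L/\lambda$.
\item[(b)] For the tuned Catalyst $\Delta=0$, $c=d$ and all $\gamma\ge0$, we have $T\ge\kappa\lambda^{-3/2}$.
\item[(c)] For a regular Catalyst satisfying (\ref{crit}), let $s_\eta$ be the time at which $I^*_A=\eta$. Then
\begin{equation}
\inf_{\gamma\ge0}T=(1+o(1))\,\frac{\sqrt{2\Delta s_\eta}}{l_{DC}}\,\frac{\sqrt L}{\lambda},
\label{opt}
\end{equation}
and this value is attained asymptotically at $\gamma=(\lambda l_{DC})^{-1}\sqrt{\Delta L/(2s_\eta)}$.
\end{itemize}
\end{theorem}

The number $s_\eta$ is obtained by solving the linear equations of Section~3. Since $|\dot r_A|\le K\lambda$, no choice of levels, even time dependent, could give $T\ll1/\lambda$. Eq.~(\ref{opt}) misses this absolute limit only by the factor $\sqrt L$.

We turn to the proof. If the densities move by a distance $m$ during a time $t$, the Cauchy--Schwarz inequality shows that at least $\gamma m^2/t$ is dissipated. On the other hand, $\dot Q\le K\gamma\lambda^2$ and $\kappa\le Q(T)\le K$. Hence
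\begin{equation}
T\ge\kappa\gamma,\qquad T\ge\frac{\kappa}{\gamma\lambda^2}.
\label{two}
\end{equation}

For (a) we distinguish the three signs of $\Delta$. If $\Delta<0$, the electron is trapped and $T=\infty$.

If $\Delta>0$, we add (\ref{U}) and (\ref{V}). The terms in $l_{AC}$ cancel, so $d(W^2)/dt\le K\lambda(g+\sqrt\lambda)W^2$ as long as $W\le\sqrt\lambda$. Since $W(0)=O(\lambda)$,
\begin{equation}
T\ge\frac{\kappa L}{\lambda(g+\sqrt\lambda)} .
\label{three}
\end{equation}
This proves (a) for $g\le\sqrt L$. The first bound in (\ref{two}) proves it for $g\ge\sqrt L$.

If $\Delta=0$, eq.~(\ref{Q}) gives $Q\le K(x+y)^2+K\lambda$. For $m\ge\sqrt\lambda$, at most $Km^2$ can be dissipated before $x+y$ first reaches $2m$. Going from $m$ to $2m$ therefore takes a time at least $\kappa\gamma$. At least $\kappa L$ such doublings are needed, so $T\ge\kappa\gamma L$. The geometric mean with the second bound in (\ref{two}) gives (a).

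For (b), the energy of the tuned trimer factorizes:
\[
H_0=y\left(B-dx-\tfrac12(a+d)y\right).
\]
It is nonnegative until $x+y$ reaches a fixed positive value, which we may take below $\eta$. Until then $Q\le K\lambda$, so $T\ge\kappa\gamma/\lambda$. The geometric mean with the second bound in (\ref{two}) gives (b). The tuned Catalyst is slow because its flat energy profile supplies almost no energy to overcome the friction.

For (c), put $g=G\sqrt L$. The density $I^*_A$ increases strictly through $\eta$. Theorem~\ref{th1} therefore gives, uniformly for $G$ in compact subsets of $(0,\infty)$,
\[
\frac{\lambda T}{\sqrt L}=Gs_\eta+\frac{\Delta}{2l_{DC}^2G}+o(1).
\]
Large $G$ is excluded from the infimum by (\ref{two}), and small $G$ by (\ref{three}). Minimizing over $G$ gives (\ref{opt}) and the optimal friction.

\section{Concluding Remarks}

Catalytic ET at zero temperature is a provable and robust property of eq.~(\ref{eq}). A Catalyst whose empty level lies below the Donor level draws off part of the charge. This lifts the Donor level until the Acceptor opens, and the Acceptor is captured at its first resonance. The two tuning equalities of ref.~\cite{AK} are replaced by the inequalities (\ref{crit}). The transfer time, at least of order $\lambda^{-3/2}$ with tuning, falls to the optimal order $\lambda^{-1}\sqrt{\ln(1/\lambda)}$.

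Aubry \cite{A14} later regarded as artificial the capacitive terms which allow $\chi_C>0$. The soft example of Section~3 shows that catalysis does not depend on that sign. The covalent couplings to the bath introduced in ref.~\cite{A14} are not treated here.

Our results have other limits. They are asymptotic in $\lambda$, and they assume equal frictions on the three sites. The criterion is proved for $1\ll\gamma\lambda\le\lambda^{-1/4}$ and for regular Catalysts; for $\Delta\geq0$ and other frictions we have only the lower bounds of Section~6. Finally, the Ohmic friction, also used in the simulations of ref.~\cite{AK}, presumes a bath faster than the electronic phases. This assumption becomes more demanding as $\gamma$ grows. The corresponding theory for a phonon spectrum with a finite cutoff remains open.

\end{document}
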